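\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[The Riemann Hypothesis and Grand Simplicity]{The Riemann Hypothesis and \\ the Grand Simplicity Hypothesis for \\ automorphic $L$-functions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a tempered cuspidal automorphic representation of a connected reductive group over a global function field, and let $r$ be a representation of the $L$-group. The completed function $L(s,\pi,r)$ is rational and satisfies the functional equation and the Riemann Hypothesis. We prove that, after twisting by any one of infinitely many Hecke characters, its zeros have only the multiplicities forced by its factorization, and none is central. If $L(s,\pi,r)$ is primitive, the ordinates of all the zeros of the twist in one period are linearly independent over $\Q$. The base field stays fixed, and there is no condition on its characteristic, genus or field of constants.
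\end{abstract}

\maketitle

\section*{introduction}

Let $k$ be a global function field of characteristic $p$ with field of constants $\F_q$. In \cite{Lo15}, Lomel\'i attaches completed $L$-functions $L(s,\tau\times\pi)$ to pairs of globally generic cuspidal representations of split classical or general linear groups. For $p\neq 2$ he proves rationality, the functional equation and the Riemann Hypothesis. He has since removed the condition on $p$ \cite{Lo19} and treated unitary groups \cite{LoU}. He has also shown that the Ramanujan conjecture implies the Riemann Hypothesis for all Langlands--Shahidi $L$-functions \cite[Theorem~5.7]{LoLS}.

These theorems put the zeros on the critical line, but do not say how they lie on it. The standard refinement is the Grand Simplicity Hypothesis \cite{RS}, which asks that the ordinates be linearly independent over $\Q$. Over function fields it can fail for a given $L$-function: the zeta function of an elliptic curve can have a double zero at $s=1/2$. One therefore asks for it in a family, and the natural family here consists of the twists by Hecke characters.

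Linear independence is known for most members of certain families when the conductor is fixed, or grows slowly, as $q\to\infty$. This is work of Kowalski \cite{Ko}, Cha--Fiorilli--Jouve \cite{CFJ} and Perret-Gentil \cite{PG}. Ulmer \cite{Ul} proves non-vanishing of twists in great generality, with the help of extensions of the field of constants. For fixed $q$, Koymans--Pagano--Shusterman \cite{KPS} prove central non-vanishing for almost all imaginary quadratic characters of $\F_q(T)$, under a condition on $q$. We keep $k$ fixed and allow $L$-functions of every degree.

Let $\mathcal{T}(p)$ be the class of triples $(k,\pi,r)$, where $\pi$ is a cuspidal automorphic representation of a connected reductive group over $k$ with all local components tempered, and $r$ is a representation of the $L$-group. It contains the (unitary) pairs of \cite{Lo15}. Each triple has a lift to a general linear group, an isobaric sum of distinct cuspidal representations $\Pi_j$ with multiplicities $m_j$, and
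\begin{equation*}
 L(s,\pi\times\chi,r)=\prod_j L(s,\Pi_j\otimes\chi)^{m_j}
\end{equation*}
for every unitary Hecke character $\chi$. We call the triple \emph{primitive} if the lift is cuspidal and is not fixed by twisting with a non-trivial character $|\det|^{it}$.

\subsection*{Theorem} \emph{For every $p$ and every $(k,\pi,r)\in\mathcal{T}(p)$ the following hold.}
\begin{itemize}
 \item[(i)] (Rationality). \emph{$L(s,\pi,r)$ is a rational function of $q^{-s}$.}
 \item[(ii)] (Functional equation). $L(s,\pi,r)=\varepsilon(s,\pi,r)L(1-s,\pi,\tilde r)$.
 \item[(iii)] (Riemann Hypothesis). \emph{Every zero of $L(s,\pi,r)$ has real part $1/2$.}
\end{itemize}
\emph{Moreover, there is a constant $C$ such that, for infinitely many $D$, at least $q^D/D^C$ Hecke characters $\chi$ of $k$, of finite order and with conductor of degree $D$, have both of the following properties.}
\begin{itemize}
 \item[(iv)] (Simplicity). \emph{All zeros of $\prod_jL(s,\Pi_j\otimes\chi)$ are simple, and $s=1/2$ is not among them.}
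 \item[(v)] (Grand Simplicity). \emph{Suppose that $(k,\pi,r)$ is primitive. Let $\frac12+it_1$, $\frac12+it_2,\dots$ be all the zeros of $L(s,\pi\times\chi,r)$ with $0\le t_\nu<2\pi/\log q$. Then $2\pi/\log q,\,t_1,\,t_2,\dots$ are linearly independent over $\Q$.}
\end{itemize}

\medskip

Parts (i)--(iii) are a short deduction from \cite{De80,LaL,LaV,GeLa}, along the lines of \cite{GaLo,LoLS}, and we claim no originality for them. The new content is in (iv) and (v). Some hypothesis is needed in (v), since a repeated factor or a self-twist produces relations for every $\chi$. Theorem~\ref{galthm} covers the imprimitive case as well: apart from those two sources, a relation can only come from the root numbers of the factors. We do not prove that (iv) and (v) hold for a positive proportion of all Hecke characters.

Here is the plan. In \S~1 we prove (i)--(iii) and state the Galois-theoretic form of the rest. In \S~2 we construct characters of a large prime order $\ell$, ramified at places whose degrees are divisible by a high power of $\ell$, with prescribed R\'edei matrices at several primes above $\ell$. In \S~3 we show that at one of these primes almost all zeros fall into doubly transitive clusters, while at another every zero has large degree. This gives simplicity. In \S~4 the remaining primes show that a relation is essentially constant on each residue class of zeros. A first order computation then ties the classes together. The proof of the Theorem is completed in \S~5.

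Several ideas are borrowed. Controlling Selmer groups by auxiliary places follows Mazur--Rubin \cite{MR}, and prescribing R\'edei matrices follows Smith \cite{Sm}. The diagonal blocks, which we cannot prescribe, are analogues of the spins of \cite{FIMR}. Congruences between twists are used for non-vanishing in \cite{KN}. The pairing of \S~\ref{choice} is of the kind introduced in \cite{MT}. Viewing the relations as a Galois module is Girstmair's method, as used in \cite{Ko}.

\section{Extended $L$-functions}

\subsection{Local notation} Fix a prime $\ell_0\ne p$ and an isomorphism $\overline{\Q}_{\ell_0}\simeq\mathbb{C}$. Let $\pi$ be an irreducible representation of a connected reductive group over a local field $F$ of characteristic $p$. Let $r$ be an algebraic representation of a finite form of the $L$-group, and $\tilde r$ its dual. Genestier and Lafforgue \cite{GeLa} attach to $\pi$ a semisimple parameter $\varphi_\pi$. We put
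\[ \gamma(s,\pi,r,\psi)=\gamma(s,r\circ\varphi_\pi,\psi). \]
For tempered $\pi$ we follow the recipe of \cite[\S~4.1]{Lo15}. Thus $L(s,\pi,r)^{-1}$ is the numerator of $\gamma$ as a function of $q_F^{-s}$, normalized to have constant term $1$, and $\varepsilon$ is defined by $\gamma(s,\pi,r,\psi)=\varepsilon(s,\pi,r,\psi)L(1-s,\pi,\tilde r)/L(s,\pi,r)$.

\subsection{Global notation} For $(k,\pi,r)\in\mathcal{T}(p)$, the functions $L(s,\pi,r)$ and $\varepsilon(s,\pi,r)$ are the products of the local factors over all places. We write $L(s,\pi\times\chi,r)$ for the $L$-function of $\pi\otimes\chi$ on the product of the group with ${\rm GL}_1$.

By \cite[Th\'eor\`eme~12.3]{LaV} and \cite{GeLa} there is a semisimple parameter $\sigma_\pi$ of the Weil group of $k$ which matches the Satake parameters of $\pi$ almost everywhere, and whose restriction at each $v$ has semisimplification $\varphi_{\pi_v}$. (An unramified unitary twist reduces to a central character of finite order.) Write $r\circ\sigma_\pi=\bigoplus m_j\rho_j$ with distinct irreducible $\rho_j$, and let $\Pi_j$ correspond to $\rho_j$ under \cite{LaL}. The triple is primitive exactly when $r\circ\sigma_\pi$ is geometrically irreducible.

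Globally generic cuspidal representations of split classical groups are tempered \cite[Theorem~7.1]{Lo19}, and so are unitary cuspidal representations of ${\rm GL}_n$ \cite{LaL}. The function $L(s,\tau\times\pi)$ of \cite{Lo15} is the Rankin--Selberg $L$-function of the two lifts, so it agrees with ours by \cite{LaL} and the next proposition. For split adjoint exceptional groups, temperedness of globally generic cuspidal representations is the subject of the preprint \cite{OA}, which we do not use.

\subsection{Proposition}\label{RH} \emph{The local $L$- and $\varepsilon$-factors of $(k,\pi,r)\in\mathcal{T}(p)$ are those of $r\circ\sigma_\pi$ at every place. Parts {\rm (i)--(iii)} of the Theorem hold.}

\subsection*{Proof} The Satake parameters are unitary, so $r\circ\sigma_\pi$ is pure of weight $0$. By \cite[1.8.1]{De80}, its local $L$-factors and those of its dual have no poles in $\Re(s)>0$. Hence no cancellation occurs in the quotient defining its local $\gamma$-factor. That factor depends only on the semisimplification, which gives the first claim. Parts (i) and (ii) follow from Grothendieck's formula and the product formula \cite{Lau}, and (iii) follows from \cite[3.2.3]{De80}. \qed

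\subsection{Galois notation}\label{galnot} Let $X$ be the curve of $k$ and $G_k$ its absolute Galois group. Let $\Fr_v$ be a geometric Frobenius element at $v$. A \emph{constant twist} is a twist by a character $\beta^{\deg}\colon\Fr_v\mapsto\beta^{\deg v}$. We write $\cL(u,\sigma)$ for the completed $L$-function of $\sigma$ in the variable $u=q^{-s}$.

Let $\sigma_1,\dots,\sigma_m$ be irreducible $\ell_0$-adic representations of $G_k$, unramified almost everywhere and with determinants of finite order. Assume that none is a constant twist of another. Let $d_i$ be the rank of $\sigma_i$, and $b_i$ the number of $\beta$ with $\sigma_i\otimes\beta^{\deg}\simeq\sigma_i$. We use two known facts.
\begin{itemize}
 \item[(F1)] Each $\sigma_i$ is pure of weight $0$. For a large enough number field $E$, it belongs to a compatible system of absolutely irreducible representations $\sigma_{i,\lambda}$ over the fields $E_\lambda$, $\lambda\nmid p$. Their semisimplified restrictions to decomposition groups do not depend on $\lambda$ (\cite[VII.6]{LaL}, \cite{Ch}, \cite[9.8]{De73}).
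 \item[(F2)] The reduction $\bar\sigma_{i,\lambda}$ is absolutely irreducible for all but finitely many $\lambda$ (\cite[Appendix~E]{Dr}, \cite{BGP}).
\end{itemize}
For the characters $\chi$ considered below, $\cL(u,\sigma_i\otimes\chi)$ is a polynomial in $u^{b_i}$. We write
\[ \cL(u,\sigma_i\otimes\chi)=\prod_{\alpha\in Z_i}(1-\alpha u^{b_i}),\qquad Z=Z_1\sqcup\dots\sqcup Z_m. \]
Each $\alpha\in Z_i$ is algebraic, is a unit away from $p$, and has absolute value $q^{b_i/2}$ in every complex embedding.

\subsection{Theorem}\label{galthm} \emph{Let $E_0$ be a number field. There are a number field $K\supset E_0$ and a constant $C$ such that, for infinitely many $D$, at least $q^D/D^C$ characters $\chi$ of finite order, with conductor of degree $D$, satisfy:}
\begin{itemize}
 \item[(a)] \emph{each $\cL(u,\sigma_i\otimes\chi)$ is irreducible over $K$ as a polynomial in $u^{b_i}$;}
 \item[(b)] \emph{if $a\in\Z^Z$ and a positive power of $\prod_{\alpha\in Z}\alpha^{a(\alpha)}$ lies in $K$, then $a$ is constant on each $Z_i$.}
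\end{itemize}

\subsection{A preliminary twist}\label{prep} Call the family $(\sigma_i)$ \emph{prepared} if it is unramified outside a finite set $S_0$ of places such that:
\begin{itemize}
 \item[(P1)] at each $v\in S_0$, either inertia or wild inertia acts on every $\sigma_i$ through a finite group and without invariants;
 \item[(P2)] at some $v_0\in S_0$, inertia acts on all the $\sigma_i$ by one scalar character of order $p^f$, and there are at least $2m+6$ primitive $p^f$-th roots of unity;
 \item[(P3)] $S_0$ supports a divisor $\mathfrak d$ of degree one.
\end{itemize}
Every family has a prepared twist. Indeed, take $S_0$ large, with $v_0$ a place where the $\sigma_i$ are unramified. Choose characters of the groups $1+\mathfrak p_v$, $v\in S_0$, of large conductor, the one at $v_0$ of order $p^f$. By class field theory they extend to a Hecke character of finite order unramified outside $S_0$.

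A prepared family stays prepared, with $S_0$ enlarged, after a twist by a character of finite order unramified on $S_0$. So Theorem~\ref{galthm} follows by applying (A) and then (B) below.

\subsection{Proposition}\label{mainprop} \emph{Let $(\sigma_i)$ be prepared. There are a prime $\ell$, an integer $g$ and a number field $K\supset E_0$ with the following property. For every large power $n$ of $\ell$, put $D=g(2\ell+1)(\ell-1)n$. There are $\gg q^D/D^{3g}$ characters $\chi$ of order $\ell$, with conductor of degree $D$, ramified only at places outside $S_0$ of degree divisible by $(\ell-1)n$, such that:}
\begin{itemize}
 \item[(A)] \emph{each $\cL(u,\sigma_i\otimes\chi)$ has simple roots;}
 \item[(B)] \emph{if each $\cL(u,\sigma_i)$ has simple roots, then {\rm (a)} and {\rm (b)} of Theorem~\ref{galthm} hold.}
\end{itemize}

\medskip

The proof occupies \S\S~2--4. There $n$ is chosen last and is as large as we please. The words ``bounded'' and ``positive proportion'' mean uniformly in $n$.

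\section{Auxiliary places}

\subsection{The prime $\ell$}\label{ell} Put $U=X\setminus S_0$ and $e_i=\deg\cL(u,\sigma_i)$. Let $E\supset E_0$ be a Galois number field as in (F1). We take it to contain $\mu_{p^f}$, the groups $\mu_{b_i}$, the roots of the $\cL(u,\sigma_i)$, and the eigenvalues of Frobenius on the $\sigma_i$ at two places of $U$ of coprime degrees.

Let $\ell$ be a large prime that splits completely in $E$. In particular we ask that:
\begin{itemize}
 \item $\ell$ is odd and prime to $p$, $q-1$, $p^{[E:\Q]}-1$, the class number of $k$, the $d_i$, and the orders of the groups in (P1);
 \item distinct roots of $\cL(u,\sigma_i)$ stay distinct modulo each $\lambda\mid\ell$;
 \item for each $\lambda\mid\ell$, the representations $\bar\sigma_{i,\lambda}\otimes\zeta^{\deg}$, $\zeta\in\F_\ell^\times/\mu_{b_i}$, $1\le i\le m$, are absolutely irreducible and pairwise non-isomorphic.
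\end{itemize}
The last condition holds for large $\ell$. Irreducibility is (F2). An isomorphism forces the twisting constant to have bounded order, by taking determinants, and each of the finitely many remaining cases is excluded by one Frobenius trace.

Put $n_0=\ell-1$. Let $\xi$ be a primitive $\ell$-th root of unity, $K=E(\xi)$ and $\varpi=\xi-1$. For each $\lambda\mid\ell$ the completion $K_\lambda$ is $\Q_\ell(\xi)$, with ring of integers $\cO$. We normalize $\val(\varpi)=1$. Note that $\cO/\varpi^2=\F_\ell[\varpi]/\varpi^2$.

Let $\omega$ be an inertia element at $v_0$ that acts by a primitive $p^f$-th root of unity, with reduction $\omega_\lambda\in\F_\ell^\times$. Choose $m+3$ primes
\[ \lambda_{\rm I}\ \text{(type I)},\qquad \lambda_{\rm II}\ \text{(type II)},\qquad \lambda_0,\dots,\lambda_m\ \text{(type III)} \]
above $\ell$ for which the $2m+6$ numbers $\omega_\lambda^{\pm1}$ are distinct.

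An \emph{index} is a triple $\iota=(i,\lambda,\zeta)$. Here $\lambda$ is one of these primes, and $\zeta$ runs over representatives, including $1$, of $\F_\ell^\times/\mu_{b_i}$. We identify $\zeta$ with its Teichm\"uller lift. For an integer $\kappa\geq1$ set
\[ \rho=\bar\sigma_{i,\lambda},\quad u(T)=\zeta^{-1}(1+T)^{1/n_0},\quad A=\F_\ell[T]/T^\kappa,\quad M=\rho\otimes A(u(T)^{\deg}). \]
Put $M^\vee=\Hom_A(M,A)$ and $M^*=M^\vee\otimes\mu_\ell$. Let $\mathcal N$ be the list of all the $M$ and $M^*$, together with $\F_\ell$ and $\mu_\ell$, for which $A=\F_\ell$.

\subsection{Lemma}\label{algebra} (a) \emph{For any choice of the exponents $\kappa$, the homomorphism $\F_\ell[G_k]\to\prod_{M'\in\mathcal N}\operatorname{End}_A(M')$ is onto.}

(b) \emph{Fix $l$ and $\nu$. On the set of $\tau\in G_k$ with $\deg\tau\equiv l \bmod n_0\ell^\nu$, the functions $\tr\rho(\tau)$ and $\tr\rho(\tau^{-1})$, for $\rho=\bar\sigma_{i,\lambda}$ with $b_i\mid l$, are linearly independent.}

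\subsection*{Proof} (a) Modulo $T$, the members of $\mathcal N$ are absolutely irreducible and pairwise non-isomorphic, by \S~\ref{ell} and the action of $\omega$. The image in one factor maps onto ${\rm M}_d(\F_\ell)$. Lifting matrix units, we see that it is ${\rm M}_d(A')$ for a subalgebra $A'\subset A$. The determinant of an element of degree one lies in $A'$. It is a non-zero multiple of $(1+T)^{\pm d/n_0}$, which generates $A$. So each projection is onto. The kernels are pairwise comaximal, as the simple modules are distinct.

(b) Take $\kappa=\ell^\nu$, so that $A$ is the group ring of $\Z/\ell^\nu$. By (a), the coordinates of the $A$-valued traces of the $M$ and $M^*$ are linearly independent functions on $G_k$. Recall that $\tr\rho$ vanishes in degrees not divisible by $b_i$. By Fourier inversion in $\zeta$, each of our functions, extended by zero, is a non-zero combination of the coordinates belonging to its own modules. \qed

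\subsection{Parameters}\label{param} For a finite set $S\subset U$ of places and $M'\in\mathcal N$, let $H_S(M')\subset H^1(k,M')$ consist of the classes unramified outside $S$. By (P1), the modules $M$ and $M^*$ have no local cohomology on $S_0$. Hence $H_S(M)=H^1(U\setminus S,M)$ and $H_\emptyset(M)=H^1_c(U,M)$. We make the following choices, in order.
\begin{itemize}
 \item In type II we take $\kappa=1$. Let $g$ be an odd multiple of $2\ell+1$ greater than $2\sum(\dim H_\emptyset(M)+\dim H_\emptyset(M^*))$, summed over the indices of type II. Put $N=N_i=gd_i$.
 \item For each index of type I choose $Q_\iota\in{\rm GL}_N(\F_\ell)$, so that the eigenvalues in $\overline{\F}_\ell$ of all the $Q_\iota$ and $-Q_\iota$ are pairwise distinct. There are enough irreducible polynomials of degree $N$ for this.
 \item For each $i$ and each $\lambda$ of type III, choose in turn positive integers $j_\zeta$ prime to $2\ell N$, each greater than $2e_i$ plus the sum of the previous ones.
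 \item In types I and III we take $\kappa$ greater than all the numbers $e_i+j_\zeta+1$.
\end{itemize}

\subsection{Marked places}\label{marked} Let $k_1$ be the compositum of $k\F_{q^{n_0\ell}}$ and the splitting fields of the members of $\mathcal N$. Let $F_S$ be the maximal elementary abelian $\ell$-extension of $k_1$ unramified over $U\setminus S$. If a finite Galois extension of $k$, unramified over $U$, is an $\ell$-extension of $k_1$, then the degree of its constant field divides $n_0$ times a power of $\ell$. Indeed, the orders of the Frobenius elements at our two places of coprime degrees have this property.

A \emph{marked place} is a place $v$ of $U$ that splits completely in $k_1$, together with a place of $k_1$ above it. Fix a generator of $\mu_\ell(k_1)$. By class field theory there is a unique additive character $\chi_v\colon G_k\to\F_\ell$ that is unramified outside $v$, vanishes on $\mathfrak d$, and is the $\ell$-th power residue symbol on the units at $v$.

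If $v$ splits completely in $F_\emptyset$, then $\chi_v$ is locally trivial on $S_0$. To see this, let $w\in S_0$. A multiple of $w-(\deg w)\mathfrak d$ by an integer prime to $\ell$ is the divisor of an $S_0$-unit, and that unit is an $\ell$-th power at $v$. Now apply reciprocity.

At a marked place we have $H^1(k_v,M^*)=M^\vee\otimes k_v^\times$. The valuation gives the residue map $\partial_v$ to $M^\vee$. Let $P$ be a finite set of marked places with signs $\epsilon_v=\pm1$, and put $\chi_P=\sum\epsilon_v\chi_v$. Restricting $\chi_P$ to each $k_v^\times$, $v\in P$, gives a map
\[ \phi_P\colon H^1(k,M^*)\longrightarrow(M^\vee)^P. \]
On a class $c$ unramified at $v$, its component at $v$ is $\epsilon_vc(\Fr_v)$, up to a fixed sign. Put
\[ \cA_P=H_P(M^*)/H_\emptyset(M^*),\qquad \cB_P=(M^\vee)^P/\phi_P(H_\emptyset(M^*)). \]
The \emph{R\'edei map} of $P$ is $\phi_P\colon\cA_P\to\cB_P$.

By Poitou--Tate duality \cite[I.4.10]{Mi}, the residues of $H_P(M^*)$ form the annihilator of the image of $H_\emptyset(M)$, and likewise with $M$ and $M^*$ exchanged. Call $v$ \emph{neutral} for $M$ if $H_\emptyset(M)$ and $H_\emptyset(M^*)$ vanish at $v$. If every $v\in P$ is neutral, then $\cB_P=(M^\vee)^P$, and the residues identify $\cA_P$ with $(M^\vee)^P$. A place that splits completely in $F_\emptyset$ is neutral for every $M$.

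\subsection{Lemma}\label{linking} \emph{Let $v\notin P$ be a marked place that splits completely in $F_\emptyset$, with a given sign. The $A$-linear maps}
\[ \phi_v\colon\cA_P\to\cB_v,\qquad \phi_P\colon\cA_v\to\cB_P \]
\emph{for all indices, and the numbers $\chi_P(v)$ and $\chi_v(w)$, $w\in P$, depend only on $\Fr_v\in\Gal(F_P/F_\emptyset)$. Every choice of these maps and numbers corresponds to some element of this group.}

\subsection*{Proof} Evaluation gives a homomorphism
\begin{equation}\label{eval}
 \Gal(F_P/F_\emptyset)\longrightarrow\prod_{M'\in\mathcal N}\Hom_A\big(H_P(M')/H_\emptyset(M'),M'\big).
\end{equation}
An inertia generator at $w\in P$ maps to the residue $\partial_w$, and its conjugate by $\tau$ maps to $\tau\circ\partial_w$. By Lemma~\ref{algebra}(a), the image contains $\operatorname{End}_A(M')\circ\partial_w$ in each factor separately. The residues embed $H_P(M')/H_\emptyset(M')$ in a free module, and $A$ is self-injective. So \eqref{eval} is onto.

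The factor $M^*$ gives $\phi_v$. For $c\in H_v(M^*)$ and $c'\in H_P(M)$, the local invariants of $c\cup c'$ sum to zero. Since $H_P(M)/H_\emptyset(M)$ is dual to $\cB_P$, this says that $\phi_P\colon\cA_v\to\cB_P$ is, up to sign, the transpose of the factor $M$. In the same way the factors $\F_\ell$ and $\mu_\ell$ give $\chi_P(v)$ and the $\chi_v(w)$. \qed

\subsection{Lemma}\label{select} \emph{Let $\mathcal P$ be the set of marked places of degree $n_0\ell n$ that split completely in $F_\emptyset$, and let $\mathcal Q\subset\mathcal P$ have positive proportion. Consider the sets $P$ of at most $g$ places of degree at most $n_0\ell n$. If $P$ avoids a certain bounded set of places, then every element of $\Gal(F_P/F_\emptyset)$ is the Frobenius of a positive proportion of $\mathcal Q$.}

\subsection*{Proof} The group $\Gal(F_P/F_\emptyset)$ is generated by the inertia groups above $P$, and its order is at most $B=\ell^{g[k_1:k]}$. So for disjoint $P$ and $P'$ the fields $F_P$ and $F_{P'}$ are linearly disjoint over $F_\emptyset$. Their compositum has no new constants and has genus $O(n)$. By Weil's bound, the Frobenius elements of $\mathcal P$ are equidistributed in the product of the two groups, up to an error $o(1)$.

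Let $\delta>0$ be a fixed lower bound for $|\mathcal Q|/|\mathcal P|$. Call $P$ bad if some $\tau$ is the Frobenius of fewer than $\delta|\mathcal P|/2B$ members of $\mathcal Q$. In that case let $\psi_P$ be the indicator function on $\mathcal P$ of the condition $\Fr_v=\tau$, minus $1/[F_P:F_\emptyset]$. For the uniform probability measure we have $\langle\psi_P,1_{\mathcal Q}\rangle\le-\delta/2B$. For $\nu$ disjoint bad sets, $\|\sum\psi_P\|^2\le\nu+o(1)$. By Cauchy--Schwarz, $\nu\le8B^2/\delta^2$. Every bad set meets the union of a maximal disjoint family of bad sets. \qed

\subsection{Proposition}\label{construct} \emph{Let $\mathbf t$ be a function on marked places with boundedly many values. Let $\mathcal W_0$ be a positive proportion of the marked places of degree $n_0n$, all split completely in $F_\emptyset$. There are $\gg q^D/D^{3g}$ sets $S=W\sqcup V\sqcup V'$ of signed marked places, with distinct sets of underlying places, that have the following properties.}
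\begin{itemize}
 \item[(a)] \emph{Each of $W,V,V'$ has $g$ elements. The degree is $n_0n$ on $W$, and $n_0\ell n$ on $V$ and $V'$.}
 \item[(b)] \emph{One place $w_0\in W$ lies in $\mathcal W_0$ and has sign $+$. The other places of $S$ form pairs with opposite signs and equal values of $\mathbf t$.}
 \item[(c)] \emph{In types I and III every place of $S$ is neutral for $M$ and for $M/TM$, and the R\'edei matrix $R$ of $S$ satisfies}
 \begin{equation}\label{redeidet}
  \det\big(\operatorname{diag}(x1_N,y1_{2N})+R\big)=\pm\det\big((x+\Sigma_W)(y^2-Q)+Q'\big).
 \end{equation}
 \emph{Here $\Sigma_W$ is the R\'edei matrix of $W$. In type I,}
 \[ Q=(1+T)^2Q_\iota^2,\qquad Q'=(\Sigma_W+(1+T)Q_\iota)Q. \]
 \emph{In type III, $Q$ is the companion matrix of $x^N-T^{j_\zeta}$ and $Q'=1+\Sigma_WQ$.}
 \item[(d)] \emph{In type II the map $\phi_S$ is injective on $H_S(M^*)$.}
\end{itemize}

\subsection*{Proof} The element $\omega$ is central in $\Gal(k_1/k)$, and it acts on $M$ and $M^*$ by scalars different from $1$. So $H^1(\Gal(k_1/k),M)=0$. Thus $H_\emptyset(M)$ embeds in the equivariant homomorphisms from $\Gal(F_\emptyset/k_1)$ to $M$, and likewise for $M^*$ and for the reductions modulo $T$.

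Let $\Delta\subset\Gal(F_\emptyset/k_1)$ be the sum of the eigenspaces of $\omega$ for the two eigenvalues $\omega_{\lambda_{\rm II}}^{\pm1}$. It acts trivially on constants. The classes of types I and III vanish on $\Delta$, and those of type II are determined by their restrictions to $\Delta$. By the choice of $g$, some $(g-1)/2$ elements of $\Delta$ detect all non-zero classes of type II. For each of these elements take two marked places of degree $n_0n$ with that Frobenius, with equal values of $\mathbf t$ and opposite signs. Together with some $w_0\in\mathcal W_0$ they form $W$. By Chebotarev's theorem and the pigeonhole principle there are $\gg(q^{n_0n}/n)^g$ choices.

For $v\in\mathcal P$ with sign $+$, the R\'edei matrices of $\{v\}$ take boundedly many values. Choose $\mathcal Q\subset\mathcal P$ of positive proportion on which these matrices and $\mathbf t$ are constant. We choose $W$ and then, one at a time, the places of $V$ (sign $+$) and of $V'$ (sign $-$) inside $\mathcal Q$.

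For each place still to be chosen we keep a set of candidates of positive proportion, initially $\mathcal Q$. At each step we avoid the bounded exceptional sets that Lemma~\ref{select} attaches to these sets. We then shrink the sets of candidates by imposing a Frobenius condition. By Lemma~\ref{linking}, we can in this way prescribe all the maps between distinct pieces $W$ and $\{v\}$, and make the character of each piece locally trivial on the others. The prescriptions may depend on $\Sigma_W$, since $W$ is chosen first. The number of sets obtained is as stated.

We have $\cA_S=\cA_W\oplus\bigoplus_v\cA_v$, and similarly for $\cB_S$. We prescribe
\[ R=\begin{pmatrix}\Sigma_W&Q'&0\\0&\Sigma&1\\J&Q-\Sigma^2&-\Sigma\end{pmatrix}, \]
where $\Sigma$ is block diagonal, each block being the common R\'edei matrix of the places in $\mathcal Q$. In types I and III take $J=1$. Eliminating with the two identity blocks gives \eqref{redeidet}.

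In type II, the spaces $H_\emptyset(M)$ and $H_\emptyset(M^*)$ have the same dimension, being the kernel and the dual of the cokernel of one endomorphism of $H^1(\overline U,\rho)$. Both embed in the local cohomology at $W$. So $\cA_W$ and $\cB_W$ have the same dimension, which is at most $N$. Take $Q=1$, $J$ injective and $Q'J=\Sigma_W-1$. Then $R$ is invertible. As $\phi_S$ is also injective on $H_\emptyset(M^*)$, part (d) follows. \qed

\section{Simplicity}

Let $S$ be as in Proposition~\ref{construct}. We twist by $\chi=\xi^{\chi_S}$, and put $\Gamma=\Gal(\overline{\Q}/K)$. For each chosen $\lambda$ we fix an embedding of $\overline{\Q}$ in $\overline K_\lambda$ over $K$.

\subsection{A determinant}\label{det} Fix an index. Put $\Omega=U\setminus S$, and let $\mathcal F$ be a stable $\Z_\ell$-lattice in $\sigma_{i,\lambda}$. By (P2), the compactly supported cohomology of $\overline\Omega$ with coefficients in $\rho$ is concentrated in degree $1$. So $H=H^1_c(\overline\Omega,\mathcal F\otimes\chi)$ is free over $\cO$. If $\Phi$ denotes Frobenius, then
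\[ \cL(u,\sigma_i\otimes\chi)=\det(1-u\Phi\mid H)\equiv\cL(u,\sigma_i)\prod_{v\in S}(1-u^{\deg v})^{d_i}\pmod\varpi. \]
Thus every reciprocal root reduces into $\F_\ell^\times$. Let $e$ be the multiplicity of $\zeta$ as a reciprocal root of $\cL(u,\sigma_i)$ modulo $\lambda$. The series $\cL(u(T),\sigma_i\otimes\chi)$ has $(2\ell+1)Nn+e$ zeros $t$ in the open unit disc. The map $t\mapsto u(t)^{-b_i}$ identifies them, Galois-equivariantly, with the elements of $Z_i$ congruent to $\zeta^{b_i}$.

The complex $R\Gamma_c(\Omega,\mathcal F\otimes\chi\otimes u(T)^{\deg})$ over $\cO[[T]]$ is given by the endomorphism $u(T)\Phi-1$ of $H[[T]]$, in degrees $1$ and $2$. Modulo $\varpi$ it is the shifted cone of the restriction from $R\Gamma_c(U)$ to $\bigoplus_{v\in S}R\Gamma(v)$. The first of these is represented by a diagonal matrix $B$ over $\F_\ell[[T]]$ with determinant $T^e$. The term at $v$ is represented by $\Fr_v-1=T^{\deg v/n_0}$. A representation by free modules lifts over a local ring, since it is the sum of a minimal and a trivial complex. So our complex is represented by a matrix
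\begin{equation}\label{matrix}
 \begin{pmatrix}B_{11}&\varpi B_{12}\\B_{21}&\operatorname{diag}(T^n1_N,T^{\ell n}1_{2N})+\varpi B_{22}\end{pmatrix},\qquad B_{11}\equiv B \bmod\varpi.
\end{equation}
Up to a unit, $\cL(u(T),\sigma_i\otimes\chi)=\varpi^{3N}\Theta(T^n/\varpi,T^{\ell n}/\varpi)$, where
\[ \Theta(x,y)=\det\begin{pmatrix}B_{11}&B_{12}\\B_{21}&\operatorname{diag}(x1_N,y1_{2N})+B_{22}\end{pmatrix}\in\cO[[T]][x,y]. \]

Modulo $(\varpi,T^\kappa)$, the matrix \eqref{matrix} computes $H^*_c(\Omega,M)$. Modulo $(\varpi^2,T^\kappa)$, the coefficients are $M$ twisted by $1+\varpi\chi_S$. So the terms of order $\varpi$ give the Bockstein map
\[ \chi_S\cup\colon H^1_c(\Omega,M)\longrightarrow H^2_c(\Omega,M)=H_S(M^*)^\vee. \]
The last $3N$ basis vectors are the boundaries of the elements $\mathbf m\in M^S=\bigoplus_vH^0(k_v,M)$. The boundary map is adjoint to localization. Hence the image of $\mathbf m$ pairs with $c\in H_S(M^*)$ to give
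\begin{equation}\label{bock}
 \sum_{v\in S}\operatorname{inv}_v(\chi_S\cup\mathbf m_v\cup c)=\langle\mathbf m,\phi_S(c)\rangle,
\end{equation}
up to a fixed sign. We absorb all such signs into $\phi_S$.

Suppose that the index has type I or III. The restriction $H^1_c(U,M)\to M^S$ is zero, so $B_{21}$ kills the kernel of $B$ modulo $(\varpi,T^\kappa)$. Since $A$ is self-injective, a row operation, made before lifting, gives $B_{21}\equiv0$ modulo $(\varpi,T^\kappa)$. The last $3N$ coordinates on $H^2_c(\Omega,M)$ are then classes in $H_S(M^*)$ whose residues form the standard basis. By \eqref{bock}, $B_{22}$ reduces to the transpose of $R$. Therefore
\begin{equation}\label{theta}
 \Theta(x,y)\equiv\pm T^e\det\big((x+\Sigma_W)(y^2-Q)+Q'\big)\pmod{(\varpi,T^\kappa)}.
\end{equation}

Now put $T=t$, $x=t^n/\varpi$ and $y=t^{\ell n}/\varpi$. If $\val t=1/(\ell n)+O(n^{-2})$ and $\val y\ge0$, then $\val x$ is close to $-1+1/\ell$, and
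\begin{equation}\label{top}
 \Theta=\pm x^N\big(t^e\det(y^2-Q)+O(t^\kappa)\big).
\end{equation}
If $\val t=1/n+O(n^{-2})$ and $\val x\le0$, then $\val y$ is close to $\ell-1$, and
\begin{equation}\label{low}
 \Theta=\pm t^e\det\big(Q'-(x+\Sigma_W)Q\big)+O(t^\kappa x^N).
\end{equation}

\subsection{Lemma}\label{wild} \emph{At $\lambda_{\rm I}$, all but at most $e_i$ elements of $Z_i$ are simple roots and lie in inertia orbits of size $n$ or $\ell n$, which we call clusters. Inertia acts doubly transitively on each cluster. The non-trivial constituents of the permutation representations on two distinct clusters of $Z$ are non-isomorphic. The quotient of two distinct elements of a cluster is not a root of unity.}

\subsection*{Proof} The determinants in \eqref{top} and \eqref{low} are $\det(y^2-(1+t)^2Q_\iota^2)$ and a unit times $\det(x-(1+t)Q_\iota)$. Let $\nu=\ell n$ and let $\eta$ be an eigenvalue of $\pm Q_\iota$, or let $\nu=n$ and let $\eta$ be an eigenvalue of $Q_\iota$. By the Newton polygon and its residual polynomial, there are exactly $\nu$ zeros with $t^\nu/\varpi$ reducing to $\eta$. These account for all but $e$ of the zeros. The eigenvalues are simple and $\kappa\ge e+2$, so such a zero satisfies
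\[ t^\nu/\varpi=\eta(1+t)+O(t^2). \]

Let $L$ be the maximal unramified extension of $K_\lambda$. As $\val t=1/\nu$, these $\nu$ zeros are distinct and conjugate over $L$. Their minimal polynomial is Eisenstein, and is congruent to $T^\nu-\varpi\eta(1+T)$ modulo $(\varpi^2,\varpi T^2)$. Expanding it at $t$, we find that every other root $t+\delta$ satisfies
\begin{equation}\label{delta}
 \delta^{\nu-1}/\varpi\equiv\eta
\end{equation}
in the residue field. So $L(t,\delta)/L(t)$ is tame and cyclic of degree $\nu-1$, and it contains all the roots. This proves double transitivity. The quotient of the two corresponding elements of $Z_i$ is $1$ plus an element of valuation $1/(\nu-1)$. This is impossible for a root of unity, since $\nu-1$ is not a power of $\ell$.

Suppose that two clusters, with eigenvalues $\eta$ and $\eta'$, have the same permutation character. The two actions then have the same kernel. The stabilizer of $t$ acts through a cyclic group whose generator has one fixed point, so it also fixes an element $t'$ of the second cluster. Thus $t'$ is a polynomial in $t$ over the integers of $L$. Let $c$ be the residue of $t'/t$, which is also the residue of the derivative of this polynomial at $t$. Then $c^\nu=\eta'/\eta$, while \eqref{delta} gives $c^{\nu-1}=\eta'/\eta$. Hence $\eta=\eta'$, and the clusters coincide. \qed

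\subsection{Lemma}\label{large} \emph{Every element of $Z$ has degree at least $n$ over $K$.}

\subsection*{Proof} We work at $\lambda_{\rm II}$. By Proposition~\ref{construct}(d) and \eqref{bock}, the Bockstein maps $M^S$ onto $H^2_c(\Omega,M)$. This says that the matrix with blocks $B_{11},B_{12},B_{21},B_{22}$ is onto modulo $(\varpi,T)$. So $\Theta(0,0)$ is a unit. If $\val t>1/n$, then $x$ and $y$ have positive valuation, and $t$ is not a zero. Every zero therefore has $0<\val t\le1/n$, and so has degree at least $n$ over $K_\lambda$. \qed

\subsection{Proof of Proposition~\ref{mainprop}(A)} The repeated elements of $Z_i$ form a $\Gamma$-stable set. It has at most $e_i$ elements by Lemma~\ref{wild}, so it is empty by Lemma~\ref{large}. Here any $\mathbf t$ and $\mathcal W_0$ may be used. \qed

\section{Linear independence}

From now on each $\cL(u,\sigma_i)$ has simple roots, so that $e\le1$ for every index.

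\subsection{Large parts} Take an index of type III and write $j=j_\zeta$. The determinants in \eqref{top} and \eqref{low} are $y^{2N}-t^j$ and $1-t^jx^N$. As $\kappa>e+j$, the Newton polygon shows that there are
\begin{align*}
 &2N\ell n-j\ \text{ zeros of valuation }\ 2N/(2N\ell n-j),\\
 &Nn+j\ \text{ zeros of valuation }\ N/(Nn+j).
\end{align*}
Both fractions are in lowest terms. So these zeros form two orbits $O_\zeta^+$ and $O_\zeta^-$ of the decomposition group at $\lambda$. Their sizes are coprime: every prime factor of the sum $(2\ell+1)Nn$ divides $N\ell$, which is prime to $j$.

We call $Z^\lambda_{i,\zeta}=O_\zeta^+\cup O_\zeta^-$ a \emph{large part} of $Z_i$. If $e=1$, the residue class contains one more zero. It is rational over $K_\lambda$, and we call it \emph{small}.

\subsection{Lemma}\label{blocks} \emph{Suppose that $Z_i$ is partitioned into blocks permuted by $\Gamma$, and that each cluster in $Z_i$ lies in one block. Then each large part lies in one block.}

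\subsection*{Proof} The blocks meeting $O_\zeta^+$ are permuted transitively by the decomposition group. Let $\nu$ be their number. Their union $\mathcal U$ is a union of orbits, each of size divisible by $\nu$.

By Lemma~\ref{wild}, $|\mathcal U|$ is congruent modulo $n$ to an integer in $[0,e_i]$. Counting at $\lambda$, it is also congruent to $\sum_{\zeta'}\epsilon_{\zeta'}j_{\zeta'}$ plus an integer in $[0,e_i]$. Here $\epsilon_{\zeta'}=\pm1$ if $\mathcal U$ contains just one of the two orbits $O_{\zeta'}^\pm$, and $\epsilon_{\zeta'}=0$ otherwise. By the growth of the $j_{\zeta'}$, all the $\epsilon_{\zeta'}$ vanish. So $\mathcal U$ contains both $O_\zeta^+$ and $O_\zeta^-$. Their sizes are coprime, and hence $\nu=1$. \qed

\subsection{First order terms}\label{first} Define a homomorphism $h_\lambda\colon\cO^\times\to\F_\ell$ by writing a unit as an element of $\Z_\ell^\times$ times $1+h_\lambda\varpi$, modulo $\varpi^2$.

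Let $\rho=\bar\sigma_{i,\lambda}$ be of type III. Let $\psi$ be a signed sum of characters $\chi_v$. For $\zeta\in\F_\ell^\times$, let $h_\zeta(\rho,\psi)$ be the value of $h_\lambda$ on the product of the reciprocal roots of $\cL(u,\sigma_i\otimes\xi^\psi)$ congruent to $\zeta$. It depends only on $\zeta$ modulo $\mu_{b_i}$. Put
\[ \hat h_l(\rho,\psi)=\sum_\zeta\zeta^lh_\zeta(\rho,\psi),\qquad 0<l<n_0. \]
For $l$ not divisible by $n_0$ put also
\[ \gamma_l(\rho,\psi)=\sum_{z\in U,\ \deg z\mid l}\psi(z)\tr\rho(\Fr_z^{\,l/\deg z}). \]
No marked place occurs in this sum, so it is additive in $\psi$.

Write $\Phi\equiv\Phi_0(1+\varpi\delta)$ modulo $\varpi^2$, with $\Phi_0$ and $\delta$ over $\F_\ell$, in a basis adapted to the residue classes of the eigenvalues. Comparing the terms of order $\varpi$ in the Euler product and in $\det(1-u\Phi)$ gives $\gamma_l=-\tr(\Phi_0^l\delta)$. Hence
\begin{equation}\label{hhat}
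 \hat h_l(\rho,\psi)=-\gamma_{ln'}(\rho,\psi)
\end{equation}
for every power $n'$ of $\ell$ such that $\Phi_0^{n'}$ is semisimple. In particular, $\hat h_l$ is additive in $\psi$.

Let $w$ have degree $n_0n$ and split completely in $F_\emptyset$. For $\psi=\chi_w$ we may take $n'=n$. Indeed, in the analogue of \eqref{matrix} for $S=\{w\}$, reduced modulo $\varpi$, the block $B$ is $(T)$ or empty and $T$ divides $B_{21}$. So $T^n$ kills the cokernel, which means that $\Phi_0^{n_0n}=1$.

\subsection{Lemma}\label{green} \emph{Let $F'$ be the maximal elementary abelian $\ell$-extension of $F_\emptyset$ unramified over $U$. Prescribe an element of $\F_\ell$ for each pair $(\rho,l)$, where $\rho=\bar\sigma_{i,\lambda}$ has type III, $0<l<n_0$ and $b_i\mid l$. A positive proportion of the marked places $w$ of degree $n_0n$ split completely in $F'$ and have all the $\gamma_{ln}(\rho,\chi_w)$ as prescribed.}

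\subsection*{Proof} Let $Y'\to Y\to U$ be the \'etale covers given by $F'$ and $F_\emptyset$, viewed over $\F_q$. Let $\mathsf F$ be the Frobenius morphism. For $\tau\in\Gal(F_\emptyset/k)$ let $Y_\tau\subset Y\times Y$ be its graph. We label the graphs so that $(\theta,\mathsf F^{\deg z}\theta)\in Y_{\Fr_z}$ for $\theta$ above $z$.

\emph{Step 1: a torsor with residues $\tr\rho(\tau)$.} Consider the class of the diagonal in $H^2(U\times U,\rho\boxtimes\rho^*)$, where $\rho^*=\rho^\vee\otimes\mu_\ell$. The geometric cohomology is $H^1(\overline U,\rho)\otimes H^1(\overline U,\rho^*)$, in degree $2$ only. Frobenius is diagonalizable over $\F_\ell$ on both factors, because the roots of $\cL(u,\sigma_i)$ are distinct modulo $\lambda$. So the class is a sum of external products of classes in $H^1(U,\rho\otimes\zeta^{-\deg})$ and $H^1(U,\rho^*\otimes\zeta^{\deg})$. All of these vanish on $Y$.

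Pull back to $Y\times Y$ and take the trace. We find that the divisor $\sum_\tau\tr\rho(\tau)Y_\tau$ has class zero in $H^2(Y\times Y,\mu_\ell)$; if our labelling gives $\tau^{-1}$ instead, we exchange the two factors. By the Gysin sequence there is a $\mu_\ell$-torsor $\mathsf T_\rho$ on the complement of the graphs, with residue $\tr\rho(\tau)$ along $Y_\tau$.

\emph{Step 2: a formula for $\gamma_{ln}$.} The group ${\rm Pic}(U)$ has order prime to $\ell$. So there is $\varphi\in k^\times$ whose divisor on $U$ is congruent modulo $\ell$ to $\sum_{\deg z\mid ln}\tr\rho(\Fr_z^{ln/\deg z})\,z$. The graph of $\mathsf F^{ln}$ meets each $Y_\tau$ transversally. Hence $(1,\mathsf F^{ln})^*\mathsf T_\rho$ has the same residues on $Y$ as the Kummer class of $\varphi$. The two classes differ by an element of $H^1(Y,\mu_\ell)$, which vanishes on $Y'$.

Fix a geometric component $Y'_0$ of $Y'$. Let $\theta\in Y'_0(\F_{q^{n_0n}})$ lie above a place $w$ of degree $n_0n$. Then $w$ splits completely in $F'$ and is marked by $\theta$. The character $\chi_w$ is locally trivial on $S_0$. By reciprocity, $-\gamma_{ln}(\rho,\chi_w)$ is the power residue symbol of $\varphi$ at $w$. Up to sign, this is the element of $\mu_\ell$ by which $\mathsf F^{n_0n}$ acts on the fibre of $\mathsf T_\rho$ at $(\theta,\mathsf F^{ln}\theta)$.

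\emph{Step 3: equidistribution.} Let $\mathcal C$ be the open subset of $\prod_{\nu\in\Z/n_0}\mathsf F^{\nu n}(Y'_0)$ on which the coordinates $\theta_\nu$ have distinct images in $U$. Let $\mathcal C'\to\mathcal C$ be the fibre product of the torsors $\mathsf T_\rho(\theta_\nu,\theta_{\nu+l})$, over all $\nu$ and all our pairs $(\rho,l)$. Only finitely many covers over $\overline{\F}_q$ arise as $n$ varies.

We claim that $\mathcal C'$ is connected. Otherwise some non-trivial combination of these torsors, with coefficients $c_{\rho,\nu,l}$, is trivial. Take its residue along the divisor where $(\theta_\nu,\theta_{\nu+l})$ lies on the graph of $\tau\in\Gal(F'/k)$. We get
\[ \sum_\rho c_{\rho,\nu,l}\tr\rho(\tau)+\sum_\rho c_{\rho,\nu+l,n_0-l}\tr\rho(\tau^{-1})=0. \]
This holds for all $\tau$ whose degree is congruent to $ln$ modulo the degree of the constant field of $F'$. By Lemma~\ref{algebra}(b) all the coefficients vanish, and the claim follows.

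The map $\mathsf F'\colon(\theta_\nu)\mapsto(\mathsf F^n\theta_{\nu-1})$ lifts to $\mathcal C'$. Its composite with any deck transformation is the Frobenius of an $\F_{q^n}$-structure on $\mathcal C'$. By the Lang--Weil estimate this composite has $\gg q^{n_0n}$ fixed points. They lie above points $(\mathsf F^{\nu n}\theta)_\nu$ with $\theta\in Y'_0(\F_{q^{n_0n}})$.

Take a deck transformation supported on the factors with $\nu=0$. Since $\mathsf F'^{\,n_0}=\mathsf F^{n_0n}$, it determines the action of $\mathsf F^{n_0n}$ on the fibres of the $\mathsf T_\rho$ at $(\theta,\mathsf F^{ln}\theta)$, and this action can be arbitrary. Only $O(q^{n_0n/2})$ of the points $\theta$ lie above places of smaller degree. Step~2 now finishes the proof. \qed

\subsection{The choice of $\mathbf t$ and $\mathcal W_0$}\label{choice} Take an index of type III with $e=1$, and put $M_1=M/TM$. Let $c$ and $c'$ be bases of the lines $H_\emptyset(M_1)$ and $H_\emptyset(M_1^*)$. If $v$ is neutral for $M_1$, lift $c$ to $\tilde c\in H^1_c(U\setminus v,M_1)$ and put
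\[ \mathsf z_\iota(v)=\langle\chi_v\cup\tilde c,c'\rangle\in\F_\ell. \]
This does not depend on the lift, because $c'$ vanishes at $v$. For other $v$ put $\mathsf z_\iota(v)=0$.

We claim that $\mathsf z_\iota(w)=0$ if $w$ splits completely in $F'$. The class $c\cup c'\in H^2(U,\mu_\ell)$ comes from $H^2_c(U,\mu_\ell)$, hence from $H^2(X,\mu_\ell)={\rm Pic}(X)/\ell$. It is therefore zero. Write $c\cup c'=d\vartheta$ for a cochain $\vartheta$ on $\pi_1(U)$. On the Galois group of $F_\emptyset$ the cocycles $c$ and $c'$ vanish, so $\vartheta$ is a homomorphism there, and it vanishes on the Galois group of $F'$.

Represent $\tilde c$ by $c$ together with local $0$-cochains $c_v$ bounding it at the places $v\in S_0\cup\{w\}$, with $c_w=0$. Then
\[ \mathsf z_\iota(w)=\pm\sum_{v\in S_0\cup\{w\}}\operatorname{inv}_v\big((c_v\cup c'-\vartheta)\cup\chi_w\big). \]
The terms on $S_0$ vanish because $\chi_w$ is locally trivial there. The term at $w$ vanishes because $c_w$ and $\vartheta$ do. This proves the claim.

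Let $\mathbf t(v)$ be the list of all the $\mathsf z_\iota(v)$ and $\hat h_l(\rho,\chi_v)$. Let $\mathcal W_0$ be the set given by Lemma~\ref{green} for the values $-1$ when $\rho$ is one of $\bar\sigma_{1,\lambda_1},\dots,\bar\sigma_{m,\lambda_m}$, and $0$ for the other $\rho$. We apply Proposition~\ref{construct} with these data.

\subsection{Lemma}\label{norms} \emph{For $0\le j\le m$, the map $h_{\lambda_j}$ vanishes on the small elements of $Z$. There are constants $C_{ij}\in\F_\ell$ such that its value on the product of the elements of $Z^{\lambda_j}_{i,\zeta}$ is $C_{ij}+1$ if $(i,\zeta)=(j,1)$, and is $C_{ij}$ otherwise.}

\subsection*{Proof} Suppose that $e=1$. The contributions of the paired places cancel, so $\sum_{v\in S}\epsilon_v\mathsf z_\iota(v)=\mathsf z_\iota(w_0)=0$. Modulo $(\varpi,T)$, the first basis vector in \eqref{matrix} is a lift of a multiple of $c$, and the first coordinate on $H^2_c$ is a multiple of $c'$. By the description of the Bockstein, $B_{11}\equiv T$ modulo $(\varpi^2,\varpi T)$.

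The blocks $B_{21}$ and $B_{12}$ vanish modulo $(\varpi,T)$, the latter by \eqref{bock}. Also $\det B_{22}$ is a unit, by \eqref{redeidet} at $x=y=0$. So $\Theta(0,0)\equiv T\det B_{22}$ modulo $(\varpi,T)^2$. The small zero $t$ has $\val t\ge1$, so the corresponding $x$ and $y$ vanish modulo $\varpi^2$. It follows that $\val t\ge2$, which is the first assertion.

In the same way $\hat h_l(\rho,\chi_S)=\hat h_l(\rho,\chi_{w_0})$ for $\rho=\bar\sigma_{i,\lambda_j}$. By \eqref{hhat} this is $1$ if $i=j$ and $b_i\mid l$, and it is $0$ otherwise. By Fourier inversion, $b_ih_\zeta(\rho,\chi_S)$ is a constant if $i\ne j$. If $i=j$, it is a constant plus the indicator function of $\mu_{b_i}$. Finally, $b_ih_\zeta$ is the value of $h_{\lambda_j}$ on the product of the elements of $Z_i$ congruent to $\zeta^{b_i}$. \qed

\subsection{Proof of Proposition~\ref{mainprop}(B)} For $a\in\Z^Z$ put $\beta_a=\prod\alpha^{a(\alpha)}$. Let $\cR$ be the group of those $a$ for which $\beta_a$ is a root of unity times a power of $\sqrt q$. It is a saturated $\Gamma$-submodule of $\Z^Z$.

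Say that two elements of $Z_i$ are in the same block if they are $\Gamma$-conjugate and every $a\in\cR$ takes the same value on them. Each cluster lies in one block. Indeed, by Lemma~\ref{wild}, the functions on a cluster with sum zero form an irreducible representation of inertia, which has multiplicity one in $\Q^Z$. If some $a\in\cR$ were not constant on the cluster, $\cR\otimes\Q$ would contain this representation. The quotient of two elements of the cluster would then be a root of unity, which is false. By Lemma~\ref{blocks}, each large part lies in one block.

Let $a$ be an element of $\cR$, or the indicator function of a $\Gamma$-stable subset of $Z$. Then $a$ is constant on large parts, so $\beta_a\in K_{\lambda_j}$ for all $j$. We claim that $h_{\lambda_j}(\beta_a)$ does not depend on $j$.

If $a\in\cR$, then $\beta_a^2$ is a power of $q$ times a root of unity. The $\ell$-part of this root of unity lies in $K_{\lambda_j}$, so it is $\xi^\nu$ for some $\nu$. Then $2h_{\lambda_j}(\beta_a)=\nu$ for every $j$.

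In the other case $\beta_a\in K$. Put $p'=p^{[E:\Q]}$, and let $\tau\in\Gal(K/E)$ send $\xi$ to $\xi^{p'}$. It fixes every prime above $p$. So $\tau\beta_a/\beta_a$ is a unit whose conjugates all have absolute value $1$, hence a root of unity. If its $\ell$-part is $\xi^\nu$, then $(p'-1)h_{\lambda_j}(\beta_a)=\nu$ for every $j$. As $\ell\nmid p'-1$, the claim follows.

Put $s_i(a)=\sum_\zeta a(Z^\lambda_{i,\zeta})$. The number of large parts in a block is determined by the size of the block. So $s_i(a)$ does not depend on $\lambda$, and it is unchanged when $a$ is replaced by a $\Gamma$-conjugate. By the claim and Lemma~\ref{norms}, for $1\le j\le m$,
\[ \sum_i(C_{ij}-C_{i0})s_i(a)+a(Z^{\lambda_j}_{j,1})\equiv0\pmod\ell. \]
Taking for $a$ the indicator function of $Z_i$ determines $C_{ij}-C_{i0}$. The congruence becomes
\begin{equation}\label{key}
 (n_0/b_j)\,a(Z^{\lambda_j}_{j,1})\equiv s_j(a)\pmod\ell.
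\end{equation}

Suppose that some $\Gamma$-orbit in $Z_j$ misses $Z^{\lambda_j}_{j,1}$, and let $a$ be its indicator function. Then $0\le s_j(a)<\ell$, so $s_j(a)=0$ by \eqref{key}. The orbit consists of small elements, contrary to Lemma~\ref{large}. Thus $\Gamma$ is transitive on $Z_j$, which proves part (a) of Theorem~\ref{galthm}.

Now let $a\in\cR$. Applying \eqref{key} to all its conjugates, we see that $a$ is constant modulo $\ell$ on each $Z_j$. So $\Gamma$ acts trivially on $\cR/\ell\cR\subset\F_\ell^Z$. It acts through a finite group and $\ell\ge3$, so it acts trivially on $\cR$, by Minkowski's lemma. Hence every $a\in\cR$ is constant on each $Z_j$.

Finally, suppose that a positive power of $\beta_a$ lies in $K$. For $\tau\in\Gamma$, the element $\tau a-a$ lies in $\cR$ and has sum zero on each $Z_j$. So it is zero, and $a$ is constant on each $Z_j$. This proves part (b), and completes the proof of Theorem~\ref{galthm}. \qed

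\section{The zeros of automorphic $L$-functions}

We now prove (iv) and (v) of the Theorem. Write $\rho_j=\sigma_{i(j)}\otimes\beta_j^{\deg}$, with $\sigma_1,\dots,\sigma_m$ as in \S~\ref{galnot} and $|\beta_j|=1$. Let $E_0$ contain $\sqrt q$ and those among the $\beta_j$ and $\beta_j/\beta_{j'}$ that are algebraic. Take $\chi$ as in Theorem~\ref{galthm}; the sets $Z_i$ are as large as we please. By Proposition~\ref{RH}, it suffices to consider the zeros of the $\cL(q^{-s},\rho_j\otimes\chi)$. With $i=i(j)$, these are the solutions of
\[ q^{b_is}=\beta_j^{b_i}\alpha,\qquad\alpha\in Z_i. \]

\subsection{Simplicity} Each factor has simple zeros by part (a) of Theorem~\ref{galthm}. A zero at $s=1/2$ would put some $\alpha$ in $K$, contrary to (a).

Suppose that the factors $j$ and $j'$ have a common zero, coming from $\alpha\in Z_i$ and $\alpha'\in Z_{i'}$. Then $\beta_j/\beta_{j'}$ is algebraic and $\alpha^{b_{i'}}/\alpha'^{\,b_i}\in K$. By (b), $i=i'$ and $\alpha=\alpha'$. So $\beta_j^{b_i}=\beta_{j'}^{b_i}$, that is, $\rho_j\simeq\rho_{j'}$ and $j=j'$. This proves (iv).

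\subsection{Grand Simplicity} In the primitive case, $r\circ\sigma_\pi=\sigma\otimes\beta^{\deg}$ with $m=b_1=1$. Let $d$ be the rank. A linear relation among $2\pi/\log q$ and the $t_\nu$ gives a non-zero $a\in\Z^Z$ such that $\prod(\beta\alpha/\sqrt q)^{a(\alpha)}$ is a root of unity. Either $\beta\in K$, or $\beta$ is transcendental and $\sum a(\alpha)=0$. In both cases $a$ is constant, by (b). So $\beta$ is algebraic, and the root number
\[ \varepsilon=\prod_{\alpha\in Z}\beta\alpha/\sqrt q \]
is a root of unity. It remains to arrange that this does not happen.

Let the family be prepared, and let $\chi'$ be a tame character of finite order, unramified on $S_0$. By the product formula \cite{Lau} and the formula for unramified twists of local constants, twisting by $\chi'$ multiplies the root number, up to a root of unity, by
\begin{equation}\label{gauss}
 \prod_v\big(\beta^{\deg v}\,q^{-\deg v/2}\,\mathfrak g(\chi'_v)\big)^d.
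\end{equation}
The product is over the ramified places of $\chi'$, and $\mathfrak g$ denotes a Gauss sum.

First let $\chi'$ be ramified at a single place of degree at least $3$, where it is the $(q-1)$-th power of a Teichm\"uller character. By Stickelberger's theorem, the quotient of the expressions \eqref{gauss} for $\chi'$ and $\chi'^{-1}$ is not a root of unity. So one of these two twists has a root number that is not a root of unity. We include that twist in the preparation of \S~\ref{prep}.

Now let $\chi'$ be one of the characters of Proposition~\ref{mainprop}. Its ramified places have degrees divisible by $(\ell-1)n$. By the Hasse--Davenport relation, \eqref{gauss} is, up to a root of unity, an $n$-th power in a number field that does not depend on $n$. A fixed element of a number field that is not a root of unity is not a root of unity times an $n$-th power once $n$ is large. So neither application of Proposition~\ref{mainprop} makes the root number a root of unity. This proves (v). \qed

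\end{document}
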